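\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{note}[theorem]{\sc Note}

\renewcommand{\rhd}{\operatorname{rhd}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Nongeneric pencils via classical Morse theory]{Connectivity of nongeneric pencils via classical Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tib\u ar's Lefschetz theorem for nongeneric pencils on singular non compact spaces. One lemma of Morse theory on manifolds replaces the Milnor fibrations and the local theorems of Hamm and L\^e. The proof also weakens two of the hypotheses.
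\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove by elementary means the connectivity theorem of Tib\u ar \cite[Theorem 1.1]{Ti1}. That theorem is useful when the pencil is imposed by the problem and cannot be put in general position, as happens with the fibres of a polynomial.

Let $Y$ be a compact complex space, $V\subset Y$ a closed analytic subset, and $X=Y\setminus V$. Two sections $f,g$ of a holomorphic line bundle on $Y$ determine a pencil with axis $A=\{f=g=0\}$. Its members are $X_t=X\cap\{f=tg\}$, for $t\in\bC$, and $X_\infty=X\cap\{g=0\}$. Its singularities may lie anywhere, including on $V$ and on $A$. We write $\rhd$ for the rectified homotopical depth.

\begin{theorem}\label{t:main}
Let $X_\alpha$ be a generic member of a pencil with isolated singularities (Definition \ref{d:iso}). Let $n\ge2$ and $\rhd(X\setminus X_\alpha)\ge n$. Assume that either
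\begin{enumerate}
\item[(a)] the pair $(X_\alpha,A\cap X)$ is $(n-3)$-connected, or
\item[(b)] $V\supset\{g=0\}$, the generic value $\alpha$ being finite.
\end{enumerate}
Then $(X,X_\alpha)$ is $(n-1)$-connected.
\end{theorem}

This contains Tib\u ar's statement, which assumes $\rhd X\ge n$ and, in case (a), that $A\not\subset V$ and that the pair is $(n-2)$-connected.

\begin{example}
Let $X=Y\subset\bP^4$ be the union of the planes $\{x_1=x_2=0\}$ and $\{x_3=x_4=0\}$, and let $f=x_1+x_3$, $g=x_2+x_4$. The axis is the point where the planes meet, and $f/g$ is a submersion elsewhere. The link of that point is disconnected, so $\rhd X=1$. Theorem \ref{t:main} still applies with $n=2$.
\end{example}

The proof in \cite{Ti1} localises the problem in Milnor--L\^e balls by repeated use of the Blakers--Massey theorem. It then relies on two theorems of Hamm and L\^e. The first \cite[Theorem 3.2.1]{HL2} bounds the depth of a hypersurface and takes care of the axis. The second \cite[Theorem 4.2.1, Corollary 4.2.2]{HL2} is the local Lefschetz theorem for a function with an isolated stratified singularity, possibly on $V$. The later versions \cite{Ti2,Ti3} turn local connectivity conditions into hypotheses, which must still be derived from the depth condition to recover the theorem. Hamm's recent treatment of pencils with transversal axis \cite[\S1]{Ha} also starts from the local Lefschetz theorem.

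We use none of these results, and no stratified Morse theory. Take $\alpha=0$ and surround the singularities by disjoint small balls. A map of a cube of dimension $<n$ is brought into $X_0$ by alternating two moves. The first pushes it out of the balls, or onto the axis, while keeping a given bound on $|f/g|$ (Proposition \ref{p:clear}). The second improves the bound by a fixed factor (Proposition \ref{p:affine}). Only the first move uses the depth, and it ignores the nature of the singularities. It comes down to Morse theory for the quotient of two plurisubharmonic functions on a manifold.

Several ideas are borrowed. The index estimate is that of Andreotti and Frankel \cite{AF}. Lemma \ref{l:morse} is a relative of the theorem of Andreotti and Narasimhan on Runge pairs \cite{AN}, and its use in small balls recalls the bumping method of \cite{AG}. Building the equation of a removed set into a Morse function goes back at least to \cite{HL1}. For the passage from local depth to global connectivity, as in Lemma \ref{l:strata}, compare Eyral \cite{Ey}. The final splitting of $\bP^1$ into two discs is classical; see \cite{La}, \cite{Ti1} and \cite[Lemma 1.5.2]{Ha}.

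\section{Singularities and depth}\label{s:sing}

We keep the notation of \cite{Ti1}. Put
\[
\bY=\{(y,[t_0:t_1])\in Y\times\bP^1\mid t_0f(y)=t_1g(y)\},
\]
with projections $\pi\colon\bY\to Y$ and $p\colon\bY\to\bP^1$, and use the coordinate $t=t_1/t_0$. Let $\bX=\pi^{-1}(X)$ and $A'=A\cap X$. For $W\subset\bP^1$ let $\bY_W=p^{-1}(W)$, $\bX_W=\bX\cap\bY_W$ and $X_W=\pi(\bX_W)$. The map $\pi$ is proper, it is an isomorphism over $Y\setminus A$, and $\pi^{-1}(A)=A\times\bP^1$.

\begin{definition}\label{d:iso}
Let $\cS$ be a complex analytic Whitney stratification of $\bY$ for which $\bX$ is a union of strata. Let $\Sigma$ be the set of critical points of the restrictions of $p$ to the strata. The pencil has \emph{isolated singularities} if $\Sigma$ is finite. A member $X_\alpha$ is \emph{generic} if $\alpha\notin p(\Sigma)$.
\end{definition}

\begin{note}
In \cite{Ti1}, $\cS$ is a particular coarsest stratification; any choice will do here. That $\bX$ is a union of strata is understood there, and is used to restrict stratified fibrations to $\bX$. The theorem would be false otherwise. On $Y=\bP^1\times\bP^2$ take $f=x_1y_0$, $g=x_0y_0$ and $V=\{x_1=y_0=0\}\subset A$. If $V$ is ignored, $p$ has no stratified critical point. We have $(X_\alpha,A')\simeq(\bP^2,\bP^1)$ and $\rhd X=3$, but $\pi_2(X)=\mathbb Z^2$.
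\end{note}

A \emph{$k$-cube} in a pair $(Z,Z')$ is a continuous map $(I^k,\partial I^k)\to(Z,Z')$. To \emph{push} it is to deform it relative to $\partial I^k$. The pair is $m$-connected if every cube of dimension $\le m$ can be pushed into $Z'$; equivalently, it can be deformed into $Z'$ through maps of pairs. For $m<0$ there is no condition.

We use four standard facts.

\smallskip\noindent
{\bf (TM)} \emph{Thom--Mather theory} (\cite{Ma}, \cite[I.1.4--1.5]{GM}). A stratum $S$ of a Whitney stratified space has an open neighbourhood $T$ which is a locally trivial bundle over $S$. The fibre is the open cone $cL$ on the link $L$, and $S$ is the set of vertices. A smooth vector field on the target of a stratified submersion lifts to a field with a continuous local flow preserving the strata. A proper stratified submersion is locally trivial, compatibly with the strata.

\smallskip\noindent
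{\bf (Tr)} \emph{Triangulation} (\cite{Lo}, \cite{Gi}). A compact semianalytic set can be triangulated compatibly with finitely many semianalytic subsets.

\smallskip\noindent
{\bf (G)} \emph{Gluing.} If $Z_1,Z_2$ are open subsets of a space and $(Z_1,Z_1\cap Z_2)$ is $m$-connected, then so is $(Z_1\cup Z_2,Z_2)$. Likewise, attaching an $m$-connected CW pair $(Z,Z')$ to a space, along a map defined on $Z'$, gives an $m$-connected pair.

\smallskip\noindent
{\bf (P)} \emph{Products.} Let $k,l\ge0$ and let $(S,S')$ be $(k-1)$-connected. Let $(T,T')\to S$ be a locally trivial bundle whose fibres are $(l-1)$-connected pairs. If $S'$ and $T'$ are open, then $(T,T'\cup T|_{S'})$ is $(k+l-1)$-connected. The same holds for a product of two CW pairs.

\smallskip
The last two facts are counts of cells. An $(m-1)$-connected pair has a CW model with relative cells of dimension $\ge m$. The unions above are homotopy pushouts, so they may be computed on such models. A bundle is trivial over each cell, and dimensions add in a product.

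By (TM), over a disc $D$ without critical values and for $\alpha\in D$, the inclusion $(\bX_\alpha,A'\times\{\alpha\})\subset(\bX_D,A'\times D)$ is a homotopy equivalence on both terms. Hence \emph{the connectivity of $(X_\alpha,A')$ is the same for all generic $\alpha$.}

Finally we recall the meaning of depth \cite[\S1]{HL2}. For a complex space $U$ with any complex analytic Whitney stratification, $\rhd U\ge n$ says that, along every stratum of complex dimension $d$,
\begin{equation}\label{eq:rhd}
(cL,\,cL\setminus\{\text{vertex}\})\ \text{ is $(n-d-1)$-connected.}
\end{equation}
This condition passes to open subsets.

\section{Proof of the main theorem and a variant}\label{s:proof}

We begin with two lemmas in which no pencil occurs.

\begin{lemma}\label{l:morse}
Let $a,b$ be smooth plurisubharmonic functions on a complex manifold of dimension $d$, with $b$ strictly plurisubharmonic. If $\{a\ge0,\ b\le1\}$ is compact, then the pair $(\{a>0\},\{a>0,\ b>0\})$ is $(d-1)$-connected.
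\end{lemma}

\begin{proof}
Fix a cube $\sigma$ of dimension $<d$ in this pair. Subtract from $a$ and $b$ positive constants so small that $\sigma$ remains a cube in the pair. By Sard's theorem we can arrange that $(0,0)$ is a regular value of $(a,b)$ and that $0$ is a regular value of $b$. It now suffices to push $\sigma$, within $\{a>0\}$, into $\{b\ge0\}$.

On $\{a>0\}$ put $\varphi=-b/a$. Choose a regular value $c>0$ such that $\varphi<c$ on $\sigma$. For $\varepsilon>0$ consider the compact set
\[
N=\{a\ge\varepsilon,\ 0\le\varphi\le c\}.
\]
On its side $N\cap\{a=\varepsilon\}$ we have $-c\varepsilon\le b\le0$. Since $\{a\ge0\ge b\}$ is compact, for small $\varepsilon$ the forms $da,db$ are independent along the side. Thus the side is smooth and the restriction of $\varphi$ to it has no critical point. We also take $\varepsilon$ so small that $a>\varepsilon$ on $\sigma$.

At a critical point of $\varphi$ with value $\lambda\ge0$, the identity $a(\varphi-\lambda)=-(b+\lambda a)$ gives
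\[
i\partial\bar\partial\varphi=-a^{-1}\,i\partial\bar\partial(b+\lambda a)<0 .
\]
Make $\varphi$ a Morse function on $N$ by a $C^2$-small change near its critical set. At each critical point the Hessian $H$ still satisfies $H(\xi)+H(i\xi)<0$ for $\xi\ne0$. A real subspace on which $H$ is positive therefore contains no complex line, so the index is at least $d$.

Apply Morse theory \cite[\S3]{Mi}, with a gradient-like field tangent to the side. Up to homotopy, $\{a\ge\varepsilon,\ \varphi\le c\}$ is obtained from $\{a\ge\varepsilon,\ \varphi\le0\}$ by attaching cells of dimension $\ge d$. So $\sigma$ can be pushed into the latter set, where $b\ge0$.
\end{proof}

\begin{lemma}\label{l:strata}
Let $U$ be a complex space with a finite Whitney stratification and $\rhd U\ge n$. Let $U'\subset U$ be open. If $(S,S\cap U')$ is $(\dim_\bC S-1)$-connected for every stratum $S$, then $(U,U')$ is $(n-1)$-connected.
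\end{lemma}

\begin{proof}
Let $S$ be a closed stratum and $C=S\setminus U'$. By induction on the number of strata, $(U\setminus S,U'\setminus S)$ is $(n-1)$-connected. By (G), so is $(U\setminus C,U')$. If $T$ is the neighbourhood of $S$ given by (TM), then
\[
T\setminus C=(T\setminus S)\cup T|_{S\cap U'}.
\]
By \eqref{eq:rhd} and (P), $(T,T\setminus C)$ is $(n-1)$-connected. By (G), so is $(U,U\setminus C)$.
\end{proof}

We return to the pencil. For the next two propositions we assume only that $\rhd(X\setminus X_0)\ge n$ and that $\Sigma\cap\bY_{\bC^*}$ is finite. Write $\bX(s)=\bX\cap\{|p|<s\}$.

Around each point of $\Sigma\cap\bY_{\bC^*}$ take a compact ball $\{|z|\le1\}\subset\bY_{\bC^*}$, where $z$ is a local holomorphic embedding centred at the point. Take the balls disjoint and let $B$ be their union. If they are small, then near $B$ the section $g$ may be regarded as a function, and each of the finitely many analytic sets $\bY\setminus\bX$ and $\overline S\setminus S$, $S\in\cS$, is the zero set of a vector valued holomorphic function of norm $<1$. Nothing else is required of the balls. Put
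\[
\chi=1-|z|^2,\qquad \rho=\chi\,|g|^2\qquad\text{on }B,
\]
and extend both functions continuously by zero to $\bY_\bC$. The closed set $F=\{\rho=0\}$ is the union of $A\times\bC$ and the complement of the open balls. On $\{\rho>0\}$ the function $-\log\rho$ is strictly plurisubharmonic. Write $F(s)=F\cap\bX(s)$.

\begin{proposition}\label{p:clear}
For every $s>0$, the pair $(\bX(s),F(s))$ is $(n-1)$-connected.
\end{proposition}

\begin{proof}
Let $\sigma$ be a cube of dimension $<n$ in this pair, and let $v$ define $\bY\setminus\bX$ near $B$. On the compact set $B\cap\operatorname{im}\sigma$ we have $v\ne0$ and $|p|<s$. So, for a large integer $m$, the function
\[
u=|v|^2\,|s/p|^{2m}
\]
exceeds $1$ there. The set $Q=B\cap\{u\ge1\}$ is compact and semianalytic. It lies in $\bX(s)$ because $|v|<1$. By (Tr), $Q\cap F$ is a strong deformation retract of a neighbourhood in $Q$. This neighbourhood contains $Q\cap\{\rho<\delta\}$ for some $\delta>0$. Put
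\[
U=\{\rho>0,\ u>1\},\qquad U'=U\cap\{\rho<\delta\}.
\]

It suffices to show that $(U,U')$ is $(n-1)$-connected. Indeed, $\sigma$ lies in $F(s)\cup U$, in which $U$ and $F(s)\cup U'$ are open. By (G) we can then push $\sigma$ into $F(s)\cup U'$. The deformation retraction, extended by the identity on $F(s)$, pushes it on into $F(s)$.

Now $\pi$ identifies $U$ with an open subset of $X\setminus X_0$, so $\rhd U\ge n$. By Lemma \ref{l:strata}, we need only consider a stratum $S\in\cS$, of dimension $d$, and a cube $\sigma'$ of dimension $<d$ in $(S\cap U,S\cap U')$. Let $w$ define $\overline S\setminus S$ near $B$. On the manifold $S\cap\{\rho>0\}$ put
\[
a=|w|^2u^{l}-1,\qquad b=\log(\delta/\rho),
\]
where the integer $l\ge1$ is so large that $a>0$ on $\sigma'$. The function $b$ is strictly plurisubharmonic, and positive on the boundary of $\sigma'$. The function $a$ is plurisubharmonic, since $a+1$ is a sum of squared moduli of holomorphic functions. The set
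\[
\{a\ge0,\ b\le1\}=\overline S\cap\{\rho\ge\delta/e,\ |w|^2u^l\ge1\}
\]
is compact. Finally $\{a>0\}\subset U$, because $|w|<1$. Lemma \ref{l:morse} therefore pushes $\sigma'$, within $S\cap U$, into $S\cap U'$.
\end{proof}

\begin{proposition}\label{p:affine}
For all small $r>0$, the pair $(\bX_\bC,\bX(r))$ is $(n-1)$-connected.
\end{proposition}

\begin{proof}
Take $r$ such that $|p|>r$ on $B$; then $\bX(r)\subset F$. A given cube of dimension $<n$ in the pair lies in $\bX(R)$ for some $R>r$.

At a point $(y,t)\in F$ where $\chi\ne0$ we have $y\in A$, so $t$ can be changed freely. Hence
\[
h_1(y,t)=(y,e^{-\chi(y,t)}t)
\]
defines a map $F\to\bY_\bC$. By (TM), there is a local flow $\Phi_\theta$ on $\bY_{\bC^*}\setminus\Sigma$ which preserves the strata and satisfies $p\circ\Phi_\theta=e^{-\theta}p$. Choose a continuous function $\tau\ge0$ with compact support in $\bY_{\bC^*}\setminus\Sigma$, positive on the compact set $\{\chi=0,\ r\le|p|\le R\}$. If $\tau$ is small enough, then $h_2(x)=\Phi_{\tau(x)}(x)$, extended by the identity, is defined on $\bY_\bC$.

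Scaling $\chi$ and $\tau$ to zero joins $h=h_2\circ h_1$ to the inclusion of $F$, through maps which preserve $\bX$ and do not increase $|p|$. Moreover
\[
|p\circ h|=e^{-(\chi+\tau\circ h_1)}\,|p| .
\]
On the compact set $F\cap\{r\le|p|\le R\}$ the function $\chi+\tau\circ h_1$ is positive, since $h_1$ fixes the points where $\chi=0$. So there is a $q<1$ such that $h$ maps $F(s)$ into $\bX(\max(qs,r))$ for all $s\le R$.

If the cube lies in $\bX(s)$, with $r<s\le R$, push it into $F(s)$ by Proposition \ref{p:clear} and then apply $h$. Its boundary stays in $\bX(r)$ throughout. After finitely many repetitions the whole cube lies in $\bX(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
In any coordinate on $\bP^1$ for which $\alpha=0$, (TM) shows that $\bX_0$ is a deformation retract of $\bX(r)$ for small $r$. By Proposition \ref{p:affine},
\begin{equation}\label{eq:affine}
(\bX_\bC,\bX_0)\ \text{ is $(n-1)$-connected.}
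\end{equation}

(b) Replace $f$ by $f-\alpha g$. Since $g$ has no zero on $X$, the map $\pi$ identifies the pair \eqref{eq:affine} with $(X,X_0)$.

(a) Take a Whitney refinement of $\cS$ in which $A\times\bP^1$ is a union of strata. The proper map $p$ still has finitely many critical values. Choose the coordinate so that $\alpha=0$ and $\infty$ is not one of them. By (TM), the pair $(\bX,A'\times\bP^1)$ is trivial over a small closed disc $K$ centred at $\infty$. Let $D$ be the complementary closed disc.

The map $\pi\colon\bX\to X$ is proper, and bijective over $X\setminus A'$. Hence the two steps of $X_0\subset X_D\subset X$ consist in attaching, by means of $\pi$, the pairs
\[
(\bX_D,\ \bX_0\cup(A'\times D))\qquad\text{and}\qquad(\bX_K,\ \bX_{\partial K}\cup(A'\times K)).
\]
These are CW pairs, being open parts of polyhedral pairs by (Tr). The first is $(n-1)$-connected by \eqref{eq:affine}, because $\bX_\bC$ deformation retracts onto $\bX_D$, and $\bX_0\cup(A'\times D)$ onto $\bX_0$. The second is homeomorphic to $(X_\infty,A')\times(K,\partial K)$. Since $X_\infty$ is generic, $(X_\infty,A')$ is $(n-3)$-connected, so this product is $(n-1)$-connected by (P). We conclude by (G).
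\end{proof}

\begin{remark}
Proposition \ref{p:affine} allows arbitrary singularities over $0$ and $\infty$. So in case (b) only the singularities over $\bC$ need to be isolated, as in \cite{Ti1}. Also, the member $X_0$ may be arbitrarily singular if in the conclusion we replace it by $X_\Delta$, where $\Delta$ is a small closed disc around $0$; condition (a) then refers to a generic member. Indeed $\bX_\Delta$ is a deformation retract of a slightly larger $\bX(r)$, and the proof above applies with $\bX_\Delta$ in place of $\bX_0$. This gives \cite[Proposition 3.5]{Ti1}, with the depth condition imposed only outside $X_0$.
\end{remark}

\section{Applications}

We first recover the bouquet theorem for polynomials, cf.\ \cite{ST} and \cite[\S4]{Ti1}. For a polynomial of degree $k\ge1$ on $\bC^n$, $n\ge2$, let $Y=\bP^n$, $V=\{x_0=0\}$ and $g=x_0^k$, and let $f$ be the homogenised polynomial.

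\begin{corollary}
If $\Sigma\cap\bY_\bC$ is finite, then the generic fibre of the polynomial has the homotopy type of a bouquet of $(n-1)$-spheres.
\end{corollary}

\begin{proof}
The fibre is $(n-2)$-connected by \eqref{eq:affine}. It is an affine manifold of dimension $n-1$, so it has the homotopy type of a CW complex of dimension $\le n-1$ \cite{AF}.
\end{proof}

For $n=2$ condition (a) is empty, and no hypothesis on the axis remains.

\begin{corollary}
Let $X$ be connected, and let $X\setminus A$ be normal with all components of dimension $\ge2$. If the pencil has isolated singularities, then a generic member $X_\alpha$ is connected and $\pi_1(X_\alpha)\to\pi_1(X)$ is onto.
\end{corollary}

\begin{proof}
In $X\setminus A$ the strata of dimension $\le1$ have nonempty links, and the links of point strata are connected by normality. This is \eqref{eq:rhd} for $n=2$, so Theorem \ref{t:main}(a) applies.
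\end{proof}

\begin{thebibliography}{HL2}

\bibitem[AF]{AF} A. Andreotti, T. Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. {\bf 69} (1959), 713--717.

\bibitem[AG]{AG} A. Andreotti, H. Grauert, \emph{Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France {\bf 90} (1962), 193--259.

\bibitem[AN]{AN} A. Andreotti, R. Narasimhan, \emph{A topological property of Runge pairs}, Ann. of Math. {\bf 76} (1962), 499--509.

\bibitem[Ey]{Ey} C. Eyral, \emph{Profondeur homotopique et conjecture de Grothendieck}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 33} (2000), 823--836.

\bibitem[Gi]{Gi} B. Giesecke, \emph{Simpliziale Zerlegung abz\"ahlbarer analytischer R\"aume}, Math. Z. {\bf 83} (1964), 177--213.

\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem[Ha]{Ha} H.A. Hamm, \emph{Semi-local Zariski--van Kampen theorems}, arXiv:2611.32880.

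\bibitem[HL1]{HL1} H.A. Hamm, L\^e D.T., \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 6} (1973), 317--355.

\bibitem[HL2]{HL2} H.A. Hamm, L\^e D.T., \emph{Rectified homotopical depth and Grothendieck conjectures}, The Grothendieck Festschrift II, Progr. Math. {\bf 87} (1990), 311--351.

\bibitem[La]{La} K. Lamotke, \emph{The topology of complex projective varieties after S. Lefschetz}, Topology {\bf 20} (1981), 15--51.

\bibitem[Lo]{Lo} S. \L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa (3) {\bf 18} (1964), 449--474.

\bibitem[Ma]{Ma} J. Mather, \emph{Notes on topological stability}, Bull. Amer. Math. Soc. {\bf 49} (2012), 475--506.

\bibitem[Mi]{Mi} J. Milnor, \emph{Morse Theory}, Ann. of Math. Studies 51, Princeton, 1963.

\bibitem[ST]{ST} D. Siersma, M. Tib\u ar, \emph{Singularities at infinity and their vanishing cycles}, Duke Math. J. {\bf 80} (1995), 771--783.

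\bibitem[Ti1]{Ti1} M. Tib\u ar, \emph{Connectivity via nongeneric pencils}, Internat. J. Math. {\bf 13} (2002), 111--123; arXiv:math/0202123.

\bibitem[Ti2]{Ti2} M. Tib\u ar, \emph{Vanishing cycles of pencils of hypersurfaces}, arXiv:math/0204094.

\bibitem[Ti3]{Ti3} M. Tib\u ar, \emph{The Zariski--Lefschetz principle for higher homotopy groups of nongeneric pencils}, arXiv:math/0207108.

\end{thebibliography}
\end{document}
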